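\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand\SLE{\sqsubseteq}
\newcommand\CC{\mathcal{C}}
\newcommand\Pow{\mathcal{P}}
\newcommand\Nat{\mathbb{N}}
\newcommand\cmp{\mathrel{\triangleleft}}
\DeclareMathOperator\Sup{Sup}

\begin{document}

\title{A Short Proof of Fixed-Point Completeness for Non-Transitive Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubut and Yamada proved that the quasi-fixed points of a monotone map on an
attractive relation inherit the completeness of that relation.
We give a short, self-contained proof of their theorem in its full generality.
Like theirs, it uses neither ordinals nor the axiom of choice.
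It replaces their derivations, their quotient construction and their passage to
a set of upper bounds by a single iteration on subsets.
The argument also shows that every monotone map on a well-complete relation has
a quasi-fixed point, even without attractivity.
\end{abstract}

\maketitle

\section*{Introduction}

\emph{Fixed-point theorems} give meaning to recursive definitions, and the best
known of them also describe the set of all solutions.
By the Knaster--Tarski theorem~\cite{tarski55}, the fixed points of a monotone
map on a complete lattice form a complete lattice.
Later work weakened the hypotheses in several directions.
\begin{itemize}
\item \emph{Fewer suprema:}
Abian and Brown~\cite{AB61} obtained a fixed point from suprema of well-ordered
subsets. Markowsky~\cite{markowsky76} proved that chain-completeness passes to
the fixed points, and Pataraia~\cite{pataraia97} treated directed-complete posets.
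Yu~\cite{yu24} extends the first two results to multivalued maps on posets.

\item \emph{No transitivity:}
Bhatta~\cite{bhatta05}, Bhatta and George~\cite{BG11}, and Stouti and
Maaden~\cite{SM13} worked with \emph{pseudo-orders}, which are only reflexive and
antisymmetric.

\item \emph{A common generalization:}
Dubut and Yamada~\cite{DY22} assume only \emph{attractivity}, a consequence of
transitivity as well as of antisymmetry. Their general completeness theorem
covers full, chain, directed and weak chain-completeness at once. It is proved
without ordinals or choice, and is formalized in Isabelle/HOL~\cite{AFP}.
\end{itemize}

In this paper we reprove that theorem. To find the supremum of a set $X$ among
the quasi-fixed points of $f$, we start from $Y=\emptyset$ and repeat one step:
\[
  \text{add to $Y$ \emph{all} suprema of $X\cup f[Y]$.}
\]
The sets $Y$ grow by inclusion, which is an order however badly the given
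relation behaves. Moreover, in any relation, a supremum of a smaller set lies
below every supremum of a larger set. So the new elements arrive in increasing
order, and transitivity is never called for. Since all suprema are added
together, we need not choose one or make it unique.

The proof has three parts.
\begin{itemize}
\item Two lemmas on iterating an operation on subsets (Section~\ref{sec:stages}).
They do not mention the relation.
\item Existence of a quasi-fixed point above $X$ (Section~\ref{sec:existence}).
No order axiom is used here.
\item Completeness of the set of quasi-fixed points
(Section~\ref{sec:completeness}). Attractivity enters only at this last step,
to exchange $q$ and $f(q)$.
\end{itemize}
No outside result is invoked. The proof is carried out on paper and has not been
machine-checked.

\subsection*{Comparison with~\cite{DY22}}
The only earlier proof we know of at this level of generality is that
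of~\cite[Sections~3 and~4]{DY22}. It first treats antisymmetric relations by
means of well-ordered \emph{derivations}, adapted from Grall~\cite{grall10}.
This takes four inductive arguments, two of them nested, each distinguishing
successor from limit elements. It then reaches attractive relations through a
quotient, to which completeness and the map must be transferred. Finally it
shows that the bounds of $X$ form a complete set, and applies the previous step
there. Altogether it passes through eleven intermediate statements.
The proof below passes through three. Its only nested induction is in
Lemma~\ref{lem:compare}, and it builds no quotient and no auxiliary complete set.

The tools are classical. Smallest families of sets closed under an operation go
back to Zermelo~\cite{zermelo08} and Kuratowski~\cite{kuratowski22}.
Lemma~\ref{lem:compare} is their comparability lemma, which we prove by the
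double induction of Smullyan and Fitting~\cite{smullyan90,SF96}; related tower
arguments for ordered sets appear in~\cite{bourbaki49,zarouali19,liu26}.
In posets, taking the supremum of the images of all earlier iterates is also
standard; see Heikkil\"a and Lakshmikantham~\cite{HL94}.
Our contribution is to observe that the set-valued form of this step, with $X$
built in, works for arbitrary relations and gives the whole theorem directly.

\section{Preliminaries}
\label{sec:prelim}

We use the terminology of~\cite{DY22}.
A \emph{related set} $(A,\SLE)$ is a set with an arbitrary binary relation.
We write $x\sim y$ if $x\SLE y$ and $y\SLE x$.
For subsets, $X\SLE Y$ means that $x\SLE y$ for all $x\in X$ and $y\in Y$.
An element $b$ is a \emph{bound} of $X$, written $X\SLE b$, if $X\SLE\{b\}$.
An element $s\in S$ is \emph{least} in $S$ if $s\SLE t$ for every $t\in S$,
including $t=s$.
A \emph{supremum} of $X$ in $B\subseteq A$ is a least element of
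$\{b\in B\mid X\SLE b\}$.
We write $\Sup X$ for the set of all suprema of $X$ in $A$; it may be empty or
have many elements. Since a bound of a set bounds each of its subsets,
\begin{equation}\label{eq:sup}
  U\subseteq V\subseteq A \quad\Longrightarrow\quad \Sup U\SLE\Sup V .
\end{equation}

A map $f:A\to A$ is \emph{monotone} if $x\SLE y$ implies $f(x)\SLE f(y)$, and $p$
is a \emph{quasi-fixed point} if $f(p)\sim p$.
A set $V\subseteq A$ is \emph{well-related} if each of its nonempty subsets has a
least element. Its image $f[V]$ under a monotone map is then well-related too:
given a nonempty $S\subseteq f[V]$, apply $f$ to a least element of
$V\cap f^{-1}[S]$.

For a class $\CC$ of sets, $B\subseteq A$ is \emph{$\CC$-complete} if every subset
of $B$ that belongs to $\CC$ has a supremum in $B$.
It is \emph{well-complete} if this holds for the class of well-related sets,
which includes $\emptyset$.
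Finally, $(A,\SLE)$ is \emph{attractive} if, whenever $x\sim y$, every $z\in A$
satisfies
\[
  y\SLE z\ \Longrightarrow\ x\SLE z
  \qquad\text{and}\qquad
  z\SLE y\ \Longrightarrow\ z\SLE x .
\]

\section{Stages of an Iteration on Subsets}
\label{sec:stages}

In a poset, one can close the empty set under $f$ and under suprema of
well-ordered subsets, and show that the result is a chain. The following example,
which is not needed later, explains why we iterate on subsets instead.

\begin{exa}\label{exa:parity}
Let $A=\Nat\cup\{e_0,e_1,\dots\}\cup\{\top\}$.
Order $\Nat$ as usual, put every element below $\top$, and add only the following
pairs: $n\SLE e_k$ if $n\le k$ or $n-k$ is even, and $e_k\SLE e_l$ if $k\le l$ and
$l-k$ is even.
The map $f$ given by $n\mapsto n+1$, $e_k\mapsto e_{k+1}$, $\top\mapsto\top$ is
monotone.

This pseudo-order is well-complete. Indeed, $0$ is least, and a greatest element
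of a set is its supremum. A nonempty well-related set without a greatest element
either contains infinitely many $e_k$, and has $\top$ as its only bound, or is an
infinite subset of $\Nat$. In the latter case its bounds are $\top$ and possibly
some $e_k$, all with indices of one parity, so there is a least bound.
Yet the even and the odd numbers have the incomparable suprema $e_0$ and $e_1$,
and both belong to the closure described above.
\end{exa}

Fix a set $A$ and any map $\sigma:\Pow(A)\to\Pow(A)$, and put
\[
  Y^+ = Y\cup\sigma(Y).
\]
Call a family of subsets of $A$ \emph{closed} if it contains $Y^+$ whenever it
contains $Y$, and contains the union of each of its subfamilies, including the
empty one. The intersection of all closed families is closed. We call its members
\emph{stages}. Thus we have an \emph{induction principle}: a property of stages
that is preserved by unions and by $Y\mapsto Y^+$ holds for all stages.

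Let $W$ be the union of all stages. Then $W$ is a stage, hence so is $W^+$, and
therefore
\begin{equation}\label{eq:top}
  \sigma(W)\subseteq W .
\end{equation}

\begin{lem}[Entry]\label{lem:entry}
If a set $S$ meets $W$, then there is a stage $Y$ disjoint from $S$ such that
$\sigma(Y)$ meets $S$.
In particular, each $t\in W$ belongs to $\sigma(Z)$ for some stage $Z$.
\end{lem}

\begin{proof}
Being disjoint from $S$ is preserved by unions and fails for the stage $W$.
By the induction principle, it holds for some stage $Y$ and fails for $Y^+$.
For the second claim take $S=\{t\}$.
\end{proof}

\begin{lem}[Comparison]\label{lem:compare}
Any two stages $Y$ and $Z$ satisfy $Y\subseteq Z$ or $Z^+\subseteq Y$.
\end{lem}

\begin{proof}
Write $Y\cmp Z$ for this alternative, and observe the following.
\begin{itemize}
\item[(a)] If $Y_i\cmp Z$ for all $i$, then $\bigcup_i Y_i\cmp Z$.
Indeed, either $Z$ contains every $Y_i$, or some $Y_i$ contains $Z^+$.
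\item[(b)] If $Y\cmp Z$ and $Z\cmp Y$, then $Y^+\cmp Z$.
This is clear if $Z^+\subseteq Y$ or $Y^+\subseteq Z$.
Otherwise $Y\subseteq Z\subseteq Y$, so $Z^+=Y^+$.
\end{itemize}
We show by induction on $Y$ that $Y\cmp Z$ for all stages $Z$.
Unions are covered by~(a). Suppose that the claim holds for $Y$.
By (a) and (b) with the letters exchanged, the property $Z\cmp Y$ of a stage $Z$
is preserved by unions and by $Z\mapsto Z^+$, so it holds for all stages $Z$.
Now (b) gives $Y^+\cmp Z$ for all stages $Z$.
\end{proof}

\section{Existence of Quasi-Fixed Points in Related Sets}
\label{sec:existence}

\subsection{General Setting}

In the next theorem nothing is assumed about the relation beyond the existence of
certain suprema.

\begin{thm}\label{thm:exist}
Let $f$ be a monotone map on a related set $(A,\SLE)$, and let $X\subseteq A$.
Assume that
\begin{itemize}
\item[(H1)] $X\SLE b$ implies $X\SLE f(b)$, for every $b\in A$;
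\item[(H2)] $X\cup V$ has a supremum in $A$ for every well-related $V\subseteq A$
with $X\SLE V$.
\end{itemize}
Then $f$ has a quasi-fixed point $p$ with $X\SLE p$.
Moreover, $p\SLE q$ for every bound $q$ of $X$ such that $\{a\in A\mid a\SLE q\}$
is closed under $f$.
\end{thm}

\begin{proof}
We apply Section~\ref{sec:stages} to
\[
  \sigma(Y)=\Sup\bigl(X\cup f[Y]\bigr).
\]
By~\eqref{eq:sup},
\begin{equation}\label{eq:mono}
  Y\subseteq Z\quad\Longrightarrow\quad\sigma(Y)\SLE\sigma(Z).
\end{equation}
\begin{itemize}
\item \emph{$W$ is well-related.}
Let $\emptyset\ne S\subseteq W$. Lemma~\ref{lem:entry} gives a stage $Y$ disjoint
from $S$ and an element $s\in S\cap\sigma(Y)$.
Any $t\in S$ belongs to $\sigma(Z)$ for some stage $Z$.
As $t\notin Y$, we have $Z^+\not\subseteq Y$, so $Y\subseteq Z$ by
Lemma~\ref{lem:compare}. Hence $s\SLE t$ by~\eqref{eq:mono}, and $s$ is least
in $S$.

\item \emph{There is $p\in\sigma(W)$.}
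Each element of $W$ belongs to some $\sigma(Z)$, and so bounds $X$.
Thus $X\SLE f[W]$ by (H1). Since $f[W]$ is well-related, (H2) gives a supremum $p$
of $X\cup f[W]$. In particular $X\SLE p$.

\item \emph{$p$ is a quasi-fixed point.}
By~\eqref{eq:top} we have $p\in W$, so $f(p)\in f[W]$ and $f(p)\SLE p$.
Conversely, each $w\in W$ belongs to some $\sigma(Z)$ with $Z\subseteq W$, so
$w\SLE p$ by~\eqref{eq:mono}, and $f(w)\SLE f(p)$.
Also $X\SLE f(p)$ by (H1). Hence $f(p)$ bounds $X\cup f[W]$, and $p\SLE f(p)$.

\item \emph{$p\SLE q$ for $q$ as in the statement.}
If $Y\SLE q$, then $q$ bounds $X\cup f[Y]$, so $\sigma(Y)\SLE q$.
By Lemma~\ref{lem:entry}, the set $\{a\in A\mid a\not\SLE q\}$ therefore cannot
meet $W$. In particular it does not contain $p$.\qedhere
\end{itemize}
\end{proof}

For the map of Example~\ref{exa:parity} and $X=\emptyset$, the construction gives
$W=\Nat\cup\{\top\}$ and $p=\top$. It never visits the elements $e_k$.

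\subsection{Instances}

The two results of this subsection are not used in
Section~\ref{sec:completeness}. The first is Theorem~\ref{thm:exist} with
$X=\emptyset$.

\begin{cor}\label{cor:exist}
Every monotone map on a well-complete related set has a quasi-fixed point.
\end{cor}

In~\cite{DY22} this conclusion is obtained when the relation is also attractive,
or when all subsets have suprema.

Derivations serve a second purpose in~\cite{DY22}: they give a Bourbaki--Witt
theorem for pseudo-orders. Our two lemmas suffice for this as well.

\begin{thm}[{\cite[Section~3.2]{DY22}}]\label{thm:infl}
Let $(A,\SLE)$ be reflexive, antisymmetric and well-complete, and let $f:A\to A$
be such that $x\SLE y$ implies $x\SLE f(y)$. Then $f$ has a fixed point.
\end{thm}

\begin{proof}
Take $\sigma(Y)=f[\Sup Y]$, which has at most one element by antisymmetry.
Let $\emptyset\neq S\subseteq W$. As in the first step of the previous proof,
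there are a stage $Y$ and $s\in S\cap\sigma(Y)$ such that every $t\in S$ belongs to
$\sigma(Z)$ for some stage $Z\supseteq Y$.
By Lemma~\ref{lem:compare}, $Z=Y$ or $Y^+\subseteq Z$.
In the first case $s=t$. In the second, $s\in Z$ and $t=f(z)$ for a bound $z$ of
$Z$. In both cases $s\SLE t$.
So $W$ is well-related and has a supremum $p$.
By~\eqref{eq:top}, $f(p)\in W$, whence $f(p)\SLE p$.
As $p\SLE p$ gives $p\SLE f(p)$, we get $f(p)=p$.
\end{proof}

\section{Completeness of the Quasi-Fixed Points}
\label{sec:completeness}

\subsection{General Completeness}

We can now prove the main theorem of Dubut and Yamada, which is
\texttt{attract\_mono\_imp\_fp\_qfp\_complete} in their development.

\begin{thm}[{\cite[Section~4.2]{DY22}}]\label{thm:main}
Let $(A,\SLE)$ be attractive and $\CC$-complete, where
\begin{itemize}
\item[(C1)] every well-related subset of $A$ belongs to $\CC$;
\item[(C2)] if $X,Y\in\CC$ and $X\SLE Y$, then $X\cup Y\in\CC$.
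\end{itemize}
Let $f:A\to A$ be monotone, and let $P\subseteq\{x\in A\mid f(x)=x\}$. Then
\[
  Q=\{q\in A\mid f(q)\sim q\}\cup P
\]
is $\CC$-complete.
\end{thm}

\begin{proof}
Each $q\in Q$ satisfies $f(q)\sim q$ or $f(q)=q$. By attractivity in the first
case, and trivially in the second, we may replace $f(q)$ by $q$ on either side
of $\SLE$.

Let $X\subseteq Q$ belong to $\CC$. If $x\in X$ and $x\SLE b$, then
$f(x)\SLE f(b)$ and so $x\SLE f(b)$. This is (H1).
Condition (H2) follows from (C1), (C2) and the $\CC$-completeness of $A$.
Theorem~\ref{thm:exist} therefore gives a bound $p\in Q$ of $X$.

Let $q\in Q$ be any bound of $X$. If $a\SLE q$, then $f(a)\SLE f(q)$ and so
$f(a)\SLE q$. Hence $p\SLE q$ by the last clause of Theorem~\ref{thm:exist}.
Thus $p$ is a supremum of $X$ in $Q$.
\end{proof}

\subsection{Instances}

We recall the four choices of $\CC$ made in~\cite{DY22}.
If $\SLE$ is antisymmetric and $P$ is the set of all fixed points, then $Q=P$, so
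each choice also gives a statement about ordinary fixed points.
\begin{itemize}
\item \emph{All sets.} Both conditions are trivial. This covers the theorems of
Knaster--Tarski and Stouti--Maaden.
\item \emph{Connex sets}, in which any $x$ and $y$ satisfy $x\SLE y$ or $y\SLE x$.
For (C1), consider a least element of $\{x,y\}$; (C2) is immediate. This covers
Markowsky's theorem.
\item \emph{Directed sets}, in which any two elements have a bound in the set.
Connex sets are directed, which gives (C1). For (C2), given $x\in X$ and $y\in Y$,
a bound of $\{y\}$ in $Y$ also lies above $x$. This covers Pataraia's theorem.
\item \emph{Well-related sets.} For (C2), a subset $S$ of $X\cup Y$ either lies in
$Y$ or meets $X$, and in the latter case a least element of $S\cap X$ is least in
$S$. This covers the theorem of Bhatta and George on weak chain-completeness.
\end{itemize}

\section{Conclusion}

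We have proved the completeness theorem of Dubut and Yamada from two elementary
lemmas on sets and one iteration, $Y\mapsto Y\cup\Sup(X\cup f[Y])$.
The proof also separates the roles of the hypotheses. For $X=\emptyset$, a
quasi-fixed point exists by well-completeness alone, and attractivity serves only
to make it least. The argument needs just one inductively defined family of sets,
so a natural next step is to formalize it within the library~\cite{AFP}.

\end{document}
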